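\documentclass{elsarticle}

\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\journal{arXiv}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\vr}{{\bm r}}
\newcommand{\mmin}{m_{\rm min}}
\newcommand{\Pav}{\Phi_{\rm aver}}
\newcommand{\Pmax}{\Phi_{\rm max}}
\newcommand{\eee}{\mathbb{E}}
\newcommand{\ppp}{\mathbb{P}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the complexity bounds for the Multiple Pattern
Matching Problem on random strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bassino, Rakotoarimalala and Sportiello [arXiv:1706.04928] determined
how much of a random text has to be read in order to locate all the
words of a dictionary. If the alphabet has $s$ letters and there are
$r_m$ words of length $m$, the answer is governed by
$\phi(\vr)=\sup_m \ln(s\,m\,r_m)/m$. We give a short, elementary and
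self-contained proof of their theorem, constants included.

For the upper bound, the text is sampled at a fractional rate with a
random phase. For the lower bound, we fix the text and take one union
bound for a random dictionary. As a by-product, the two bounds match
up to a factor that no longer depends on the alphabet.
\end{abstract}

\end{frontmatter}

\section{The problem}

\subsection{Definition of the problem}

Fix an alphabet $\Sigma$ with $s\geq 2$ letters. A \emph{dictionary}
$D$ is a non-empty list of words over $\Sigma$, finite or infinite. Its
\emph{content} is $\vr=\{r_m\}$, where $r_m$ counts the words of length
$m$, and $\mmin$ is the least length that occurs. As in \cite{BRS}, we
assume throughout that $r_m\leq s^m$ and $\mmin\geq 2$.

Given a \emph{text} $\xi\in\Sigma^n$, a \emph{candidate} is a pair
$(w,j)$ with $w\in D$ and $0\leq j\leq n-|w|$. It \emph{covers} the
positions $j+1,\ldots,j+|w|$, and it is an \emph{occurrence} if
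$\xi_{j+1}\cdots\xi_{j+|w|}=w$. The \emph{multiple pattern matching
problem} asks for the list of all occurrences. An algorithm knows $D$
and $n$, reads characters of $\xi$ adaptively, and must always answer
correctly. Its cost is the number of positions it reads.

Let $C_n(D)$ be the least expected cost on a uniformly random text of
length $n$. Randomised algorithms give the same minimum as
deterministic ones, since the coins can be fixed to a favourable
outcome. We have $C_{a+b}\geq C_a+C_b$. Indeed, an algorithm for length
$a+b$ solves the problem for length $a$ if we invent the last $b$
characters at random. It therefore reads on average at least $C_a$ of
the first $a$ positions, and likewise at least $C_b$ of the last $b$.
By Fekete's Lemma, the \emph{complexity} of $D$ is well defined by
\begin{equation}
\label{eq.Phi}
\Phi(D):=\ln s\,\lim_{n\to\infty}\frac{C_n(D)}{n}
=\ln s\,\sup_{n\geq 1}\frac{C_n(D)}{n}\,.
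\end{equation}
From $C_{\mmin}\geq 1$ and $C_n\leq n$ we get the trivial bounds
\begin{equation}
\label{eq.triv}
\frac{\ln s}{\mmin}\leq\Phi(D)\leq\ln s\,.
\end{equation}

We write $\Pmax(\vr)$ for the supremum of $\Phi(D)$ over the
dictionaries of content $\vr$. We write $\Pav(\vr)$ for its expectation
when all the letters of all the words are independent and uniform (so
that, as in \cite{BRS}, a word may be repeated). Clearly
$\Pav(\vr)\leq\Pmax(\vr)$.

\subsection{The result and its implications}

Set
\[
\phi(\vr):=\sup_{m\,:\,r_m\geq 1}\frac{\ln(s\,m\,r_m)}{m}\,,
\]
which is finite because $r_m\leq s^m$. The statement to be proved is
the main theorem of Bassino, Rakotoarimalala and Sportiello.

\begin{theorem}[{\cite[Theorem 1]{BRS}}]
\label{thm.main}
With $\kappa_s=5\sqrt{s}/\ln s$, every content $\vr$ satisfies
\[
\frac{1}{\kappa_s}\left(\phi(\vr)+\frac{1}{2s\,\mmin}\right)
\leq\Pav(\vr)\leq\Pmax(\vr)\leq
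2\left(\phi(\vr)+\frac{1}{2s\,\mmin}\right).
\]
\end{theorem}

The proof gives a little more. In Proposition~\ref{prop.LB} below,
$\sqrt{s}$ is replaced by a multiple of $\ln(2s)$. Since
$\ln(2s)\leq 2\ln s$ and $1/\mmin\leq\phi(\vr)$,
Propositions~\ref{prop.UB} and~\ref{prop.LB} yield
\[
\tfrac{1}{10}\,\phi(\vr)\leq\Pav(\vr)\leq\Pmax(\vr)\leq
\tfrac{5}{2}\,\phi(\vr)
\]
on every alphabet, whereas $\kappa_s$ tends to infinity with $s$.

\subsection{Previous results}

\noindent
{\bf Single-word dictionaries.}\quad
Knuth, Morris and Pratt \cite{KMP} showed that a word of length $m$
can be searched for by reading, on average, a fraction
$O(\log_s m/m)$ of a long text. Yao \cite{yao} proved that this order
is optimal for almost all words. Our lower bound uses three of his
ideas: working on one block of text, considering \emph{negative
certificates}, and selecting shifts that involve disjoint letters of
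the word (his Counting Lemma, reproved here within
Lemma~\ref{lem.union}).

\medskip\noindent
{\bf Uniform dictionaries.}\quad
For words of a common length, Fredriksson and Grabowski \cite{FG} read
every $q$-th character and then verify the candidates that survive. A
matching lower bound was stated by Navarro and Fredriksson \cite{NF},
but Stiebe found an error in its proof.

\medskip\noindent
{\bf Arbitrary dictionaries.}\quad
The only earlier proof of Theorem~\ref{thm.main} that we know is that
of \cite{BRS}; its authors later treated approximate matching
\cite{BRS2}. From \cite{BRS} we keep the sampling rate
$2\phi/\ln s$, the idea of stopping a verification at the first
mismatch, and the observation that Yao's method can be applied to the
words of one length at a time. None of their lemmas is assumed. The
simplifications are the following.
\begin{itemize}
\item In \cite{BRS} the step $q$ is an integer, and its round-off is
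left aside. The analysis maximises an auxiliary function and relies on
an appendix about harmonic sums. Here the rate is any real number, so
that nothing is rounded, and the analysis consists of one integral and
geometric series.
\item In \cite{BRS} a set of positions is tested against all texts at
once. This leads to random surjections, and hence to Stirling numbers
and the Lambert function. Here the text is fixed before the dictionary
is drawn, and the probability we need is a product.
\item In \cite{BRS} the constant $\kappa_s$ comes from an inequality in
several parameters, whose critical range is checked numerically. Here
the block has length about $3m/2$, the certificate size is explicit,
and the estimate reduces to $48\,e^{-8}<1/50$.
\end{itemize}

Section~\ref{sec.alg} describes the algorithm, Section~\ref{sec.ub}
derives the upper bound from it, and Section~\ref{sec.lb} proves the
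lower bound.

\section{The Fredriksson--Grabowski algorithm at a fractional rate}
\label{sec.alg}

Fix a real number $0<\rho\leq 1$, and draw $u$ uniformly in $[0,1)$.
Call position $i$ \emph{sampled} if
\[
\lfloor\rho i+u\rfloor-\lfloor\rho(i-1)+u\rfloor=1\,.
\]
This difference is always $0$ or $1$, and has mean $\rho$. For
instance, $\rho=2/5$ and $u=0$ select the positions
$3,5,8,10,\ldots$, while $\rho=1/q$ selects every $q$-th position, as
in \cite{FG}. The rule itself is classical: it is systematic sampling
in statistics \cite{madow}, and it defines the mechanical words of
\cite[Ch.~2]{loth}.

The algorithm first reads all the sampled positions. Then, for each
candidate $(w,j)$ separately, it compares $w$ with the text, letter by
letter, until it meets a mismatch or exhausts $w$. The comparisons go
through the sampled positions first and the others afterwards, each
group from left to right. The output is obviously correct.

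\begin{proposition}
\label{prop.alg}
For every dictionary $D$ of content $\vr$ and every $0<\rho\leq 1$,
\[
\Phi(D)\leq\rho\ln s+s\sum_m r_m\,s^{-\rho m}\,.
\]
\end{proposition}

\noindent{\it Proof.}
Sampling costs $\rho n$ on average. By telescoping, the number of
sampled positions covered by a candidate $(w,j)$ with $|w|=m$ is
\[
N=\lfloor\rho(j+m)+u\rfloor-\lfloor\rho j+u\rfloor
=\lfloor\rho m+v\rfloor>\rho m+v-1\,,
\]
where $v$, the fractional part of $\rho j+u$, is uniform in $[0,1)$.
Given $u$, the order of the comparisons does not depend on the text, so
the $(k+1)$-th one takes place with probability $s^{-k}$, for $k<m$.
The first $N$ comparisons need no new access. Thus the expected extra
cost of the candidate is at most
\[
\eee_u\sum_{k\geq N}s^{-k}
=\eee_u\,\frac{s^{1-N}}{s-1}
\leq\frac{s^{2-\rho m}}{s-1}\int_0^1 s^{-v}\,{\rm d}v
=\frac{s^{1-\rho m}}{\ln s}\,.
\]
There are at most $n\,r_m$ candidates of length $m$. Add up the costs
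and multiply by $(\ln s)/n$.
\qed

\section{The upper bound}
\label{sec.ub}

\begin{proposition}
\label{prop.UB}
For every content $\vr$,
\[
\Pmax(\vr)\leq 2\phi(\vr)+\frac{1}{s\,\mmin}\,.
\]
\end{proposition}

\noindent{\it Proof.}
Write $\phi=\phi(\vr)$ and $\mu=\mmin$. If $2\phi>\ln s$, the claim
follows from (\ref{eq.triv}). Otherwise apply
Proposition~\ref{prop.alg} with $\rho=2\phi/\ln s$. The definition of
$\phi$ gives $s\,r_m\leq e^{\phi m}/\mu$ for all $m\geq\mu$, whence
\[
\Pmax(\vr)-2\phi\leq\frac{1}{\mu}\sum_{m\geq\mu}e^{-\phi m}
=\frac{e^{-\phi\mu}}{\mu\,(1-e^{-\phi})}\,.
\]
As $r_\mu\geq 1$ and $s,\mu\geq 2$, we have
\[
e^{-\phi\mu}\leq\frac{1}{s\mu}\leq\frac14
\leq\Big(1-\frac1\mu\Big)^{\mu}.
\]
So the numerator above is at most $1/(s\mu)$. Moreover
$e^{-\phi}\leq 1-1/\mu$, so the denominator is at least $1$.
\qed

\section{The lower bound}
\label{sec.lb}

The purpose of this section is to prove the following bound, which
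together with (\ref{eq.triv}) implies the first inequality of
Theorem~\ref{thm.main}.

\begin{proposition}
\label{prop.LB}
For every content $\vr$,
\[
\Pav(\vr)\geq\frac{\ln s}{4.6\,\ln(2s)}\;\phi(\vr)\,.
\]
\end{proposition}

\subsection{Reduction to a finite text}

Fix a length $m$ with $r:=r_m\geq 1$, and put
\[
d=\lceil m/2\rceil\,,\qquad L=m+d-1\leq\tfrac32\,m\,.
\]
In a text $\xi\in\Sigma^L$, the candidates of length $m$ are the $rd$
pairs $(w,j)$ with $|w|=m$ and $0\leq j<d$. We ignore all the others.
For each $D$, take an optimal deterministic algorithm for texts of
length $L$, and let $R=R(D,\xi)$ be its cost on $\xi$. By
(\ref{eq.Phi}),
\begin{equation}
\label{eq.block}
\Pav(\vr)\geq\frac{\ln s}{L}\;\eee_\xi\,\eee_D\,R\,.
\end{equation}
We shall bound the inner expectation for every $\xi$. From now on the
text is fixed, and only the dictionary is random.

\subsection{A union bound on certificates}

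Say that a set $I\subseteq\{1,\ldots,L\}$ \emph{refutes} the candidate
$(w,j)$ if $\xi_i\neq w_{i-j}$ for some $i\in I$ covered by $(w,j)$.
Call $I$ a \emph{negative certificate} if it refutes all the $rd$
candidates. Any superset of a negative certificate is again one.

If $R<m$, the positions read form a negative certificate. Indeed, a
candidate that is not refuted agrees with everything that was read,
and covers at least one unread position. By changing unread characters
only, we can make it an occurrence or not, as we wish, and the
algorithm would give the same answer in both cases. In particular
$R\geq 1$, since the empty set refutes nothing.

\begin{lemma}
\label{lem.union}
For every integer $t$ with $1\leq t<m$,
\[
\ppp_D(R\leq t)\leq L^t\exp\Big(-\frac{r\,d}{t^2s^t}\Big)\,.
\]
\end{lemma}

\noindent{\it Proof.}
If $R\leq t$, some set $I$ of exactly $t$ positions is a negative
certificate. There are at most $L^t$ such sets, so it is enough to
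bound the probability for a fixed $I$.

The translates $I-j$ and $I-j'$ meet only if $j'-j=i'-i$ for some
$i,i'\in I$. For a given $j$ this leaves at most $t^2$ values of $j'$,
including $j$ itself. Choosing greedily, we obtain a set
$J\subseteq\{0,\ldots,d-1\}$ of at least $d/t^2$ shifts whose translates
are pairwise disjoint.

Whether $I$ refutes $(w,j)$ depends only on the letters of $w$ with
index in $I-j$, and happens with probability at most $1-s^{-t}$. As $w$
runs over the $r$ words and $j$ over $J$, these events involve disjoint
sets of letters of the dictionary, and are therefore independent. The
probability that all of them hold is at most
$(1-s^{-t})^{rd/t^2}\leq\exp(-rd/(t^2s^t))$.
\qed

\subsection{Estimates}

\noindent{\it Proof of Proposition~\ref{prop.LB}.}
Let $y=(s\,m\,r)^{1/3}$, and let $t\geq 0$ be the integer such that
\[
(2s)^t\leq y<(2s)^{t+1}.
\]
Note that $t<m$, because $y^3\leq m\,s^{m+1}<(2s)^{3m}$. We claim that
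\begin{equation}
\label{eq.claim}
\ppp_D(R\leq t)\leq\frac{1}{50}\,.
\end{equation}
For $t=0$ this holds because $R\geq 1$. For $t\geq 1$ we have
$y\geq 4$, and the inequalities $t\leq 2^{t-1}$ and $8s\leq(2s)^2$ give
\[
t^3s^{t+1}\leq s^2(8s)^{t-1}\leq\tfrac14(2s)^{2t}\leq\tfrac14\,y^2.
\]
Since $rd\geq y^3/(2s)$, it follows that $rd/(t^2s^t)\geq 2yt$. Also
$L\leq\frac32m\leq\frac34y^3$. The function $y^3e^{-2y}$ decreases for
$y\geq 3/2$, so Lemma~\ref{lem.union} yields
\[
\ppp_D(R\leq t)\leq\Big(\tfrac34\,y^3e^{-2y}\Big)^t
\leq\big(48\,e^{-8}\big)^t<\frac{1}{50}\,,
\]
which proves (\ref{eq.claim}). Consequently, for every text,
\[
\eee_D R\geq\frac{49}{50}\,(t+1)
\geq\frac{49}{50}\cdot\frac{\ln(s\,m\,r)}{3\ln(2s)}\,.
\]
Inserting this and $L\leq\frac32m$ into (\ref{eq.block}), we get
\[
\Pav(\vr)\geq\frac{49}{225}\cdot\frac{\ln s}{\ln(2s)}\cdot
\frac{\ln(s\,m\,r_m)}{m}\,.
\]
It remains to note that $225/49<4.6$, and to take the supremum over
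$m$.
\qed

\medskip
\noindent{\it Proof of Theorem~\ref{thm.main}.}
The upper bound is Proposition~\ref{prop.UB}. For the lower bound,
Proposition~\ref{prop.LB} and (\ref{eq.triv}) give
\[
\phi(\vr)+\frac{1}{2s\,\mmin}\leq
\Big(4.6\,\ln(2s)+\frac{1}{2s}\Big)\frac{\Pav(\vr)}{\ln s}\,.
\]
From $\ln x\leq\frac2e\sqrt{x}$ we have $4.6\,\ln(2s)\leq 4.8\sqrt{s}$,
while $\frac{1}{2s}\leq\frac14\leq 0.2\sqrt{s}$. The right-hand side is
thus at most $\kappa_s\,\Pav(\vr)$.
\qed

\end{document}
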